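# The center problem in linear time on all graphs with convex balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducoffe proved that a central vertex of a ½-hyperbolic graph can be found in linear time. We give a deterministic linear-time algorithm for all graphs with convex balls. This class has unbounded hyperbolicity and contains the ½-hyperbolic, $\alpha_1$-metric, bridged and weakly bridged graphs. The best previous bounds were randomized $\tilde O(m^{3/2})$ for the whole class and $O(m\sqrt n)$ for bridged graphs. We also solve the weighted center problem on this class in deterministic $O(m\log n)$ time, and obtain a fine-grained dichotomy for $\alpha_i$-metric graphs.

## 1. Introduction

Graphs are finite, connected, undirected and unweighted, with $n\ge2$ vertices and $m$ edges. A vertex is *central* if it minimizes the largest distance to the other vertices. The *interval* $I(u,v)$ is the set of vertices on shortest $uv$-paths. A set is *convex* if it contains the interval between any two of its vertices. A *CB-graph* is a graph in which every ball $B(x,r)=\{u:d(u,x)\le r\}$ is convex.

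A graph is *$\alpha_i$-metric* if $d(u,x)\ge d(u,v)+d(w,x)+1-i$ whenever $v\in I(u,w)$ and $w\in I(v,x)$ are adjacent. The following inclusions are known [2, 4, 12]:

$$\tfrac12\text{-hyperbolic}\subset\alpha_1\text{-metric}\subset\text{CB},\qquad \text{chordal}\subset\text{bridged}\subset\text{weakly bridged}\subset\text{CB}.$$

Hexagonal pieces of the triangular grid are bridged, so CB-graphs have unbounded hyperbolicity.

### Previous results

The following bounds were known for finding a central vertex.

| Class | Time | Source |
|---|---|---|
| chordal | $O(m)$ | Chepoi, Dragan [5] |
| plane triangulations with inner degrees at least 6 | $O(m)$ | Chepoi, Dragan, Vaxès [6] |
| ½-hyperbolic | $O(m)$ | Ducoffe [8] |
| $\alpha_1$-metric | $O(m^{1.71})$ | Dragan, Ducoffe [7] |
| weakly bridged | $O(m\sqrt n)$, or $O(\delta m)$ if $\delta$-hyperbolic | Chalopin, Chepoi, Dragan, Ducoffe, Vaxès [3] |
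| CB | $\tilde O(m^{3/2})$, randomized | [3] |

The *weighted center problem* asks for a vertex $u$ minimizing $\max_y\pi(y)d(u,y)$, for given nonnegative weights $\pi$. It is solved in [3] in randomized time $\tilde O(m\sqrt n)$ on weakly bridged graphs and $\tilde O(m^{3/2})$ on CB-graphs. Ducoffe [9] recently used hyperbolicity to obtain almost linear algorithms on several classes, including an $O(m)$ algorithm on chordal graphs.

### New results

We use the word RAM. All input numbers fit in $O(1)$ words.

**Theorem A.** A central vertex of a CB-graph can be computed deterministically in $O(m)$ time. More generally, given a nonempty set $T\subseteq V$ and a function $\rho:T\to\mathbb Z$, a vertex minimizing
$$f(u)=\max_{y\in T}\bigl(d(u,y)-\rho(y)\bigr)$$
can be computed deterministically in $O(m)$ time.

Thus the problem takes linear time on every class in the table. As in [8], membership in the class is assumed and is not tested.

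**Theorem B.** The weighted center problem with nonnegative integer weights can be solved on CB-graphs deterministically in $O(m\log n)$ time.

**Theorem C.** A central vertex of an $\alpha_i$-metric graph can be found in linear time if $i\le1$. Under the Hitting Set Conjecture, for every $i\ge2$ and $\varepsilon>0$ it cannot be found in $O(m^{2-\varepsilon})$ time.

### Method

The algorithms of [5, 8] search near the middle of an almost diametral path. In a CB-graph the center can be arbitrarily far from there, as a large triangle in the triangular grid shows. We proceed in four steps.

1. Convex subsets of spheres behave like trees, so $f$ can be approximately minimized on them with a few breadth-first searches (Section 3).
2. Up to an additive constant, whether a family of balls has a common vertex is decided by linear inequalities in at most three radii (Section 4).
3. These inequalities have boundedly many slopes. As a result, twenty rounds of a cutting-plane method, in the style of Kelley [10], minimize $f$ up to an additive constant (Section 5).
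4. An exact improvement step can be performed in linear time (Section 6).

We write $a\lesssim b$ if $a\le b+C$ for an absolute constant $C$. The error is always **additive**, and it is independent of the graph and of all other data. We write $a\approx b$ if $a\lesssim b$ and $b\lesssim a$. The algorithm does not need to know these constants.

## 2. Basic facts

In Sections 2–7, $G=(V,E)$ is a CB-graph. We write $\sim$ for adjacency, $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods, and $t^+=\max(t,0)$. The *slice*
$$S_t(u,x)=\{w\in I(u,x):d(u,w)=t\}$$
is an intersection of two balls, so it is convex. We use three elementary facts throughout.

- **(C)** If $w\in I(a,b)$, then $d(w,y)\le\max(d(a,y),d(b,y))$ for every $y$.
- **(K)** Each $S_1(u,x)$ is a clique. In particular, the common neighbors of two distinct nonadjacent vertices form a clique.
- **(N)** If $A$ and $K$ are disjoint cliques, the sets $N(a)\cap K$, for $a\in A$, form a chain under inclusion.

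Fact (C) restates the definition. Two nonadjacent vertices of $S_1(u,x)$ would have $u$ in their interval, contradicting (C). A failure of (N) gives an induced 4-cycle, contradicting (K).

Three vertices form a *metric triangle* if the three intervals between them pairwise meet only in their common ends. Every triple $a_1,a_2,a_3$ has a *quasi-median*. This is a metric triangle $a_1',a_2',a_3'$, possibly a single vertex, such that
$$d(a_i,a_j)=d(a_i,a_i')+d(a_i',a_j')+d(a_j',a_j)\qquad(i\ne j).$$
The only structural result that we use without proof is the following.

**Triangle Theorem** (Chalopin, Chepoi, Giocanti [4, Theorem 7.1]). In a CB-graph, every metric triangle is equilateral or has side lengths $1,2,2$.

**Lemma 1.**

(a) If $d(c,x)<d(u,x)$, then either $S_1(u,c)\cap S_1(u,x)\neq\emptyset$, or $d(u,c)=2$ and $d(c,x)=d(u,x)-1$.

(b) If $0\le t<d(u,x)-d(c,x)$, then $S_t(u,c)\cap S_t(u,x)\ne\emptyset$.

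(c) If a convex set $X$ contains $u$ and meets $B(x,r)$, then $d(u,X\cap B(x,r))\le(d(u,x)-r)^++1$.

*Proof.* (a) Let $u',c',x'$ be a quasi-median of $u,c,x$. If $u'\ne u$, the first alternative holds. Otherwise
$$1\le d(u,x)-d(c,x)=d(u,x')-d(c',x')-d(c,c').$$
The Triangle Theorem forces $d(c',x')=1$, $d(u,x')=d(u,c')=2$ and $c=c'$.

(b) Apply (a) $t$ times. Before each step the difference of the distances to $x$ is at least 2, so the second alternative does not occur.

(c) Assume $e=d(u,x)-r>0$, and take $c\in X\cap B(x,r)$. By (b) there is $u'\in S_{e-1}(u,c)\cap S_{e-1}(u,x)$. By (a), some vertex of $I(u',c)\cap B(x,r)$ is within distance 2 of $u'$. ∎

**Lemma 2.** Let $X$ be a convex set whose vertices are all at distance $k$ from $x$. If $a,b\in X$ and $\ell=d(a,b)\ge2$, there is $o\in I(a,x)\cap I(b,x)$ with $d(o,a)=d(o,b)=\ell$. Moreover, $\operatorname{diam}X\le k$.

*Proof.* Let $a',b',o$ be a quasi-median of $a,b,x$. Since $a'\in X\cap I(a,x)$, we have $a'=a$. Likewise $b'=b$. Hence $d(a,o)=d(b,o)$, and since $\ell\ge2$ the triangle is equilateral. This gives $\ell\le k$. The same inequality is trivial when $d(a,b)\le1$. ∎

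Call an edge $ww'$ *pentagonal for $x$* if $d(w,x)=d(w',x)$ and $S_1(w,x)\cap S_1(w',x)=\emptyset$. This implies $d(w,x)\ge2$. The next two lemmas are essentially in [4]. We include their short proofs.

**Lemma 3.** Let $ww'$ be pentagonal for $x$.

(a) If $a\in S_1(w,x)$ and $b\in S_1(w',x)$, then $d(a,b)=2$.

(b) $S_2(w,x)=S_2(w',x)$.

*Proof.* (a) By (C), the path $a\,w\,w'\,b$ is not a shortest path. If $a\sim b$, then $a,w'$ are common neighbors of the nonadjacent vertices $w,b$. Thus $a\sim w'$, a contradiction.

(b) If $q\in S_2(w',x)\setminus S_2(w,x)$, then $d(w,q)=3$ and $w'\in S_1(w,q)$. Lemma 1(b) gives $a\in S_1(w,q)\cap S_1(w,x)$. By (K), $a\sim w'$, a contradiction. The other inclusion is symmetric. ∎

**Lemma 4.** If $d(u,x)\ge2$, some vertex $\sigma(u,x)\in S_2(u,x)$ is adjacent to all of $S_1(u,x)$ and to all other vertices of $S_2(u,x)$.

*Proof.* Suppose an edge $ww'$ in $K=S_1(u,x)$ is pentagonal for $x$. By Lemma 3, a vertex $z\in S_2(w,x)$ has nonadjacent neighbors $a\in S_1(w,x)$ and $b\in S_1(w',x)$. Both lie in $S_1(z,u)$, contradicting (K).

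So, for a fixed $w\in K$, every vertex of $K$ has a neighbor in the clique $S_1(w,x)$. By (N), one vertex $\sigma$ of that clique is adjacent to all of $K$. Any other vertex of $S_2(u,x)$ lies with $\sigma$ in some clique $S_1(w',x)$, where $w'\in K$. ∎

The next lemma is a quantitative form of the $G^2$-unimodality of radius functions proved in [3].

**Lemma 5.** For all $u,c\in V$ and every integer $j\ge0$, there is $u'$ with $d(u,u')\le2j$ and
$$d(u',y)\le\max\bigl(d(u,y)-j,\ d(c,y)\bigr)\quad\text{for every }y.$$

*Proof.* By iteration it suffices to treat $j=1$. If $d(u,c)\le2$, take $u'=c$. Otherwise take $u'=\sigma(u,c)$. If $d(u,y)\le d(c,y)$, use (C). If not, Lemma 1(a) gives $w\in S_1(u,c)\cap S_1(u,y)$. Then $u'\in I(w,c)$, and (C) applies again. ∎

**Corollary 6.** If balls $B(y_i,r_i)$ have nonempty intersection $F$, and $d(u,y_i)\le r_i+j$ for all $i$, where $j\ge0$, then $d(u,F)\le2j$.

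*Proof.* Apply Lemma 5 with $c\in F$. ∎

## 3. Convex subsets of spheres

A *layer* is a nonempty convex set whose vertices are all at the same distance from some vertex. Every nonempty slice is a layer.

**Lemma 7.** Let $d(o,v)=k\ge2\ell$. There is a vertex $x$ with $d(x,v)=k-2\ell$ such that $d(a,x)\le2\ell+3$ whenever $d(a,v)=k$ and $d(a,o)\le\ell$.

*Proof.* Put $o_0=o$, $o_{i+1}=\sigma(o_i,v)$ and $x=o_\ell$. Given $a$, we construct $a_i\in S_{2i}(a,v)$ with $d(a_i,o_i)\le\max(\ell-i,3)$. The case $i=\ell$ proves the lemma. Start with $a_0=a$. Suppose $a_i$ has been constructed, and put $e=\max(\ell-i,3)$.

We first show that $d(a_i,o_{i+1})\le e+1$. We may assume $a_i\ne o_i$. Let $a',o',v'$ be a quasi-median of $a_i,o_i,v$. Then $d(a_i,v')=d(o_i,v')$, so $v'\ne o_i$, and
$$2d(a_i,v')=d(a_i,o_i)+\bigl[d(a',v')+d(o',v')-d(a',o')\bigr].$$
The bracket equals $d(a',o')\le e$ if the triangle is equilateral, and is at most $3\le e$ otherwise. Thus $d(a_i,v')\le e$. By (C), any $w\in S_1(o_i,v')\subseteq S_1(o_i,v)$ satisfies $d(a_i,w)\le e$. Since $w\sim o_{i+1}$, the claim follows.

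Lemma 1(b) now gives $a''\in S_1(a_i,v)$ with $d(a'',o_{i+1})\le e$. By Lemma 1(a), either some vertex of $S_1(a'',v)$ is within $e-1$ of $o_{i+1}$, or $d(a'',o_{i+1})=2$. In the second case every vertex of $S_1(a'',v)$ is within 3 of $o_{i+1}$. Both cases provide $a_{i+1}$. ∎

**Proposition 8.** If $P$ is a layer, $u\in P$ and $y\in V$, then every nonempty set $Q=P\cap S_t(u,y)$ has diameter $O(1)$.

*Proof.* Let the vertices of $P$ be at distance $k$ from $v$. Suppose $\operatorname{diam}Q\ge6j$ for an integer $j\ge1$. We show that $j\lesssim0$. By Lemma 2, both $t$ and $k$ are at least $6j$.

*A configuration in $P$.* Since $Q$ is convex, it contains vertices $a,b$ with $d(a,b)=3j$. Lemma 2 gives $o\in I(a,u)\cap I(b,u)$ at distance $3j$ from both. Choose $c\in S_{3j}(o,u)$. Then $o,c\in P$ and $d(c,u)=t-6j$. As $I(a,b)\subseteq Q$,
$$d(c,I(a,b))\ge6j.\tag{1}$$
Apply Lemma 5, with parameter $j$, from $o$ towards a vertex of $S_j(a,b)$. It gives a vertex $p$ with $d(o,p)\le2j$ and
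$$d(p,a)\le2j,\qquad d(p,b)\le2j,\qquad d(p,c)\le5j.\tag{2}$$

*A vertex far from $P$.* Lemma 7 with $\ell=3j$ gives a vertex $x$ with $d(x,P)\ge6j$ that is within $6j+3$ of each of $a,b,c$. Let $a',b',z$ be a quasi-median of $a,b,x$. Since $a',b'\in P$, we have $d(a,a')\le3$ and $d(b,b')\le3$. The Triangle Theorem gives $d(z,a)\approx3j$ and $d(z,b)\approx3j$.

As $z\in I(a,x)$, it follows that $d(z,x)\lesssim3j$, and hence $d(z,P)\gtrsim3j$. Also $d(z,c)\le6j+3$ by (C).

Apply Lemma 5, with parameter $j$, from $z$ towards $p$. By (2), the resulting vertex $z'$ satisfies
$$d(z',a)\lesssim2j,\quad d(z',b)\lesssim2j,\quad d(z',c)\lesssim5j,\quad h:=d(z',P)\gtrsim j.$$

*Projecting back.* Let $R=P\cap B(z',h)$. Lemma 2 gives $\operatorname{diam}R\le h$. Lemma 1(c) gives $d(q,R)\le d(q,z')-h+1$ for all $q\in P$. Hence every vertex of $R$ is within $d(q,z')+1$ of $q$. A vertex $s\in R$ nearest to $a$ therefore satisfies
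$$d(s,a)\lesssim2j-h\lesssim j,\qquad d(s,b)\lesssim2j,\qquad d(s,c)\lesssim5j.$$
By Corollary 6, $s$ is within $O(1)$ of $B(a,j)\cap B(b,2j)\subseteq I(a,b)$. Now (1) gives $6j\lesssim5j$. ∎

**Lemma 9.** If $u,c$ lie in a layer $P$ and $w\in I(u,c)$, then for every $y$,
$$d(w,y)\lesssim\max\bigl(d(u,y)-d(u,w),\ d(c,y)\bigr).$$

*Proof.* If $d(u,y)\le d(c,y)$, use (C). Otherwise let $t=\min(d(u,w),\,d(u,y)-d(c,y)-1)$, and take $w'\in S_t(u,w)$. The slice $S_t(u,c)\subseteq P$ contains $w'$. It meets $S_t(u,y)$ by Lemma 1(b), and has diameter $O(1)$ by Proposition 8. So $d(w',y)\lesssim d(u,y)-t$. Apply (C) to $w\in I(w',c)$. ∎

Given $T$ and $\rho$ as in Theorem A, put
$$D_y(u)=d(u,y)-\rho(y),\qquad f_Z=\max_{y\in Z}D_y\quad(\emptyset\ne Z\subseteq T).$$
Thus $f=f_T$. Call $y\in T$ *active at $u$* if $D_y(u)=f(u)$. One breadth-first search (BFS) finds $f(u)$ and an active vertex. With $|Z|$ searches we obtain $f_Z$ on all of $V$.

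**Proposition 10.** Given a layer $P$, in $O(m)$ time one can find $w\in P$ and $Z\subseteq T$, with $1\le|Z|\le2$, such that $f(w)\lesssim\min_Pf_Z$.

*Proof.* Take $u\in P$ and $x$ active at $u$. Let $u'$ be a vertex of $P\cap I(u,x)$ farthest from $u$. Let $\gamma=(\gamma_0,\dots,\gamma_L)$ be a shortest path from $u$ to $u'$. It lies in $P$. We claim that
$$\min_\gamma f_Z\lesssim\min_Pf_Z\qquad\text{whenever }x\in Z\subseteq T.\tag{3}$$

Let $c$ minimize $f_Z$ on $P$, and put $t=f_Z(u)-f_Z(c)$. We may assume $t\ge1$. Since $x$ is active at $u$, we have $t\le d(u,x)-d(c,x)$. Lemma 1(b) gives $s\in S_{t-1}(u,c)\cap S_{t-1}(u,x)\subseteq P$. Hence $L\ge t-1$, and $d(s,\gamma_{t-1})=O(1)$ by Proposition 8. Lemma 9 gives $f_Z(s)\lesssim f_Z(c)$. This proves (3).

Let $x'$ be active at $u'$, and define
$$h(i)=\max\bigl(f(u)-i,\ f(u')-(L-i)\bigr)\le f_{\{x,x'\}}(\gamma_i).$$
Choose $i\in\{0,\dots,L\}$ minimizing $h$. Put $w=\gamma_i$, and let $x''$ be active at $w$.

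If $c$ minimizes $D_{x''}$ on $\gamma$, then $w$ lies in $I(u,c)$ or in $I(u',c)$. In both cases Lemma 9 gives
$$f(w)=D_{x''}(w)\lesssim\max\bigl(h(i),D_{x''}(c)\bigr)\le\max\Bigl(\min_\gamma f_{\{x,x'\}},\ \min_\gamma f_{\{x,x''\}}\Bigr).$$
By (3), we may take for $Z$ whichever of $\{x,x'\}$ and $\{x,x''\}$ has the larger value of $\min_Pf_Z$. The procedure uses a constant number of searches. ∎

## 4. A linear criterion for intersecting balls

Święcicki [11] proved a Helly-type theorem for systolic complexes, whose graphs are the bridged graphs. We need a numerical statement of a similar kind for balls in all CB-graphs.

**Theorem 11.** Let $(y_i,r_i)$ be a finite indexed family in $V\times\mathbb Z$. Suppose every set $J$ of one, two or three indices satisfies
$$\sum_{i\in J}r_i\ \ge\ \min_{u\in V}\sum_{i\in J}d(u,y_i).\tag{4}$$
Then some vertex $u$ satisfies $d(u,y_i)\lesssim r_i$ for all $i$.

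*Proof.* By (4), the radii are nonnegative and the balls $B_i=B(y_i,r_i)$ meet pairwise.

*Step 1: any three of the balls $B(y_i,r_i+2)$ meet.* Call the indices $1,2,3$. Let $s$ minimize the sum of the three distances, and put $e_i=d(s,y_i)-r_i$. Then $e_1+e_2+e_3\le0$. Assume $e_1\ge e_2\ge e_3$, so that $e_3\le0$.

Suppose $e_2>0$. By Lemma 1(c), we can move from $s$ into $B_1$, within $B(y_2,r_2+e_2)$, in at most $e_1+1$ steps. We can then move into $B_2$, within $B_1$, in at most $e_2+1$ steps. The final vertex is within $r_3+e_3+e_1+e_2+2\le r_3+2$ of $y_3$.

Suppose $e_2\le0$. The ball $B(y_3,r_3+e_3)$ contains $s$ and meets $B(y_1,r_1-e_3)$. Lemma 1(c) gives $s'$ in both of these balls with
$$d(s,s')\le(e_1+e_3)^++1\le1-e_2.$$
Thus $s'\in B(y_2,r_2+1)$. Within this last ball we can move from $s'$ into $B_1$ in at most $1-e_3$ steps. The final vertex is within $r_3+1$ of $y_3$.

*Step 2: there is an absolute constant $L$ with the following property. If a nonempty family of balls has nonempty intersection $F$, and $v\in V$, then two of the balls, say $B$ and $B'$ (possibly equal), satisfy $d(v,B\cap B')\ge d(v,F)-L$.*

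Let the integer $\kappa\ge0$ bound the error in Proposition 10, and put $L=2\kappa+1$. We may assume $d(v,F)>L$. Let $c\in F$ be nearest to $v$, and let $P=S_L(c,v)$.

Apply Proposition 10 to $P$, taking the centers of the balls as $T$ and their radii as $\rho$. If a center is repeated, keep its smallest radius. The returned vertex $w$ has $d(w,F)\ge L$, so $f(w)>\kappa$ by Corollary 6. Hence $\min_Pf_Z>0$. In other words, two of the balls satisfy $P\cap B\cap B'=\emptyset$.

If some $c'\in B\cap B'$ had $d(c',v)<d(c,v)-L$, Lemma 1(b) would give a vertex of $S_L(c,c')\cap P\subseteq B\cap B'\cap P$. This proves Step 2.

*Step 3.* Let $\lambda\ge0$ be the least integer for which the balls $B(y_i,r_i+2+\lambda)$ all meet. Suppose $\lambda\ge1$. Among the balls $B(y_i,r_i+1+\lambda)$, choose a minimal subfamily with empty intersection. Remove one of its members, with index $i$, and let $F\ne\emptyset$ be the intersection of the others.

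Then $d(y_i,F)\ge r_i+2+\lambda$. By Step 1, any two of the remaining balls satisfy $d(y_i,B\cap B')\le r_i+2$. Step 2 gives $\lambda\le L$. ∎

## 5. Minimizing $f$ up to an additive constant

For $v\in V$ and nonempty $Y\subseteq T$, define the *frontier*
$$U(v,Y)=\{u:\text{ no }w\text{ satisfies both }d(v,w)<d(v,u)\text{ and }f_Y(w)\le f_Y(u)\}.$$
It contains $v$. Once $f_Y$ is known, the frontier can be computed by taking prefix minima over the BFS levels of $v$.

**Proposition 12.** Let $U=U(v,Y)$, let $\theta\in\{0,\frac12\}$, and write $g_Z=f_Z+\theta\,d(v,\cdot)$. In $O(|Y|m)$ time one can find a vertex $w$ and a set $Z$, with $Y\subseteq Z\subseteq T$ and $|Z|\le|Y|+20$, such that
$$g_T(w)\lesssim\min_Ug_Z.$$

*Proof.* For $u\in U$, put
$$P(u)=B(v,d(v,u))\cap\bigcap_{y\in Y}B\bigl(y,\rho(y)+f_Y(u)\bigr).$$
This set is convex and contains $u$. By the definition of $U$, all its vertices are at distance $d(v,u)$ from $v$. So it is a layer.

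*Algorithm.* Put $Z_0=Y$. For $s=0,\dots,9$:

1. Choose $u_s\in U$ minimizing $g_{Z_s}$.
2. Apply Proposition 10 to $P(u_s)$. Call the returned vertex $w_s$, and add the returned set to $Z_s$ to form $Z_{s+1}$.

Return $Z=Z_{10}$ and a vertex $w_s$ with least value of $g_T$. The time and size bounds are immediate.

*An approximate formula.* For nonempty $X\subseteq T$ and $u\in U$, let $\psi_X(u)=\min_{P(u)}f_X$. A *type* is an integer triple $\tau=(i,j,k)$ with $i\in\{0,1\}$, $j\ge0$, $k\ge1$ and $i+j+k\le3$. There are nine types. Define
$$C_\tau(X)=\max_{\substack{y_1,\dots,y_j\in Y\\x_1,\dots,x_k\in X}}\ \min_{q\in V}\Bigl(i\,d(v,q)+\sum_{a=1}^jD_{y_a}(q)+\sum_{b=1}^kD_{x_b}(q)\Bigr),$$
where repetitions are allowed, and
$$A^X_\tau(u)=\frac{C_\tau(X)-i\,d(v,u)-j\,f_Y(u)}{k}.$$
The algorithm does not compute these quantities. We claim that
$$\max_\tau A^X_\tau(u)\ \le\ \psi_X(u)\ \lesssim\ \max_\tau A^X_\tau(u).\tag{5}$$

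For the first inequality, substitute for $q$ a minimizer of $f_X$ on $P(u)$.

For the second, let $\mu=\lceil\max_\tau A_\tau^X(u)\rceil$. Consider the centers and radii defining $P(u)$, together with the pairs $(x,\rho(x)+\mu)$ for $x\in X$. This family satisfies (4). Indeed, a subfamily with none of the added pairs satisfies (4) because $u\in P(u)$. Any other subfamily of size at most three has a type $\tau$, and satisfies (4) because $\mu\ge A_\tau^X(u)$.

Theorem 11 gives a vertex $q$ that exceeds each radius by at most a constant. So $f_X(q)\lesssim\mu$, and $q$ is within $O(1)$ of $P(u)$ by Corollary 6. Since $f_X$ is 1-Lipschitz, (5) follows.

*A type must repeat.* Let $\tau_s$ maximize $A_\tau^{Z_{s+1}}(u_s)$. By Proposition 10 and (5),
$$A^T_{\tau_s}(u_s)\le\psi_T(u_s)\le f(w_s)\lesssim\psi_{Z_{s+1}}(u_s)\lesssim A^{Z_{s+1}}_{\tau_s}(u_s).\tag{6}$$
The difference $A^T_\tau(u)-A^X_\tau(u)$ does not depend on $u$. Thus (6) implies that $A^T_{\tau_s}\lesssim A^{Z_{s+1}}_{\tau_s}$ on all of $U$.

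There are ten rounds and nine types, so $\tau_s=\tau_t=\tau$ for some $s<t$. Since $A^X_\tau$ is nondecreasing in $X$,
$$f(w_t)\lesssim A_\tau^{Z_{t+1}}(u_t)\le A^T_\tau(u_t)\lesssim A_\tau^{Z_{s+1}}(u_t)\le A_\tau^{Z_t}(u_t)\le\psi_{Z_t}(u_t)\le f_{Z_t}(u_t).$$
Finally, $d(v,w_t)=d(v,u_t)$. Hence $g_T(w_t)\lesssim g_{Z_t}(u_t)=\min_Ug_{Z_t}\le\min_Ug_Z$. ∎

We apply this procedure twice. The first application produces a set $Z$ whose frontier passes near a minimizer of $f$. The next lemma is used to prove this.

**Lemma 13.** Let $x$ be active at $v$, let $x\in Z\subseteq T$, and put
$$\beta=\min_{u\in V}\bigl(d(v,u)+2f_Z(u)\bigr).$$
Then some $u\in I(v,x)$ satisfies $d(v,u)+2f_Z(u)\lesssim\beta$.

*Proof.* Let $c$ attain $\beta$. Put $t=2f(v)-\beta$ and $\lambda=\beta-f(v)$, so that $t+\lambda=f(v)$ and $t+2\lambda=\beta$. Since $f_Z(v)=f(v)$, we have $t\ge0$. Since $f(v)\le f_Z(c)+d(v,c)$, we have $\lambda\ge f_Z(c)$.

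Consider the pair $(v,t)$ and the pairs $(z,\rho(z)+\lambda)$ for $z\in Z$. Subfamilies without $(v,t)$ satisfy (4), because their balls contain $c$. For the other subfamilies, (4) follows from $t\ge0$ and from
$$t+\lambda+\rho(z)=f(v)+\rho(z)\ge d(v,z),$$
$$t+2\lambda+\rho(z)+\rho(z')=\beta+\rho(z)+\rho(z')\ge d(c,v)+d(c,z)+d(c,z').$$
Theorem 11 gives $q$ with $d(v,q)\lesssim t$ and $f_Z(q)\lesssim\lambda$.

The radii $t$ and $\rho(x)+\lambda$ are nonnegative and sum to $d(v,x)$. By Corollary 6, $q$ is within $O(1)$ of some $u\in S_t(v,x)$. This vertex has the required property. ∎

**Proposition 14.** In $O(m)$ time one can find a vertex $w'$ with $f(w')\lesssim\lambda^*$, where $\lambda^*=\min_Vf$.

*Proof.* Take any vertex $v$, and let $x$ be active at $v$. Observe that $U(v,\{x\})=I(v,x)$. Apply Proposition 12 with $Y=\{x\}$ and $\theta=\frac12$. It returns $w$ and $Z$, with $|Z|\le21$. With $\beta$ as in Lemma 13, we obtain $d(v,w)+2f(w)\lesssim\beta$.

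By Corollary 6, some minimizer $c$ of $f$ has $d(w,c)\le2(f(w)-\lambda^*)$. Hence $d(v,c)+2\lambda^*\lesssim\beta$.

Let $F=\{u:f_Z(u)\le\lambda^*\}$, which is an intersection of balls containing $c$. Put $t=d(v,F)$. The definition of $\beta$ gives $\beta\le t+2\lambda^*$, so $d(v,c)\lesssim t$. By Corollary 6, $c$ is within $O(1)$ of $F\cap B(v,t)$. This set is contained in $U(v,Z)$. Therefore $\min_{U(v,Z)}f\lesssim\lambda^*$.

Apply Proposition 12 again, with $Y=Z$ and $\theta=0$. The returned vertex $w'$ satisfies $f(w')\lesssim\min_{U(v,Z)}f\lesssim\lambda^*$. ∎

## 6. An exact improvement step

Fix balls $B_y=B(y,r(y))$ for $y\in T$, with $r(y)\ge0$. Call a vertex *feasible* if it lies in all of them. We prove the following.

**Proposition 15.** There is an $O(m)$-time algorithm that, given $v$, returns a feasible vertex or reports failure. It succeeds whenever $B(v,2)$ contains a feasible vertex.

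### 6.1. Counting on a clique

The first lemma is a variant of the distance-to-clique procedures of [3, 5, 8].

**Lemma 16.** Given a clique $K$, in $O(m)$ total time one can count, for every $w\in K$, the indices $y\in T$ with $w\in B_y$.

*Proof.* Let $\operatorname{pr}(y)$ be the set of vertices of $K$ nearest to $y$. The set $B_y\cap K$ equals $K$, $\operatorname{pr}(y)$ or $\emptyset$, according as $d(y,K)$ is less than, equal to or greater than $r(y)$. For $y\in K$ we have $\operatorname{pr}(y)=\{y\}$.

For $y\notin K$, put $\Gamma(y)=\{g\in N(K):d(y,g)=d(y,K)-1\}$. Call $N(g)\cap K$ the *trace* of $g$. Then $\operatorname{pr}(y)$ is the union of the traces of the vertices of $\Gamma(y)$. These traces have two properties.

(i) Two of them that intersect are nested. This follows from (K) and (N).

(ii) If $\operatorname{pr}(y)\ne K$, then $\operatorname{pr}(y)$ is one of them. Indeed, for $w\in K\setminus\operatorname{pr}(y)$ we have $\operatorname{pr}(y)\subseteq S_1(w,y)$, so $\sigma(w,y)$ belongs to $\Gamma(y)$ and has trace $\operatorname{pr}(y)$.

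Run a BFS from $K$. The *parents* of $y$ are its neighbors closer to $K$. For $y\in N(K)$, put $g(y)=y$ and fix a representative of its trace. For more distant $y$, let $g(y)$ be a vertex with largest trace among the vertices $g(p)$, where $p$ is a parent of $y$. Then $g(y)$ has a largest trace in $\Gamma(y)$.

Flag a vertex $y$ with $d(y,K)\ge2$ if some parent $p$ is flagged, or if for some parent $p$ the representative of $g(p)$ is not adjacent to $g(y)$. The $O(m)$ adjacency queries can be answered together in $O(m)$ time: group them by their first vertex and mark the neighbors of that vertex.

By induction and (ii), a flagged vertex $y$ has $\operatorname{pr}(y)=K$. By induction and (i), for an unflagged vertex $y\notin K$ the set $\operatorname{pr}(y)$ is the trace of $g(y)$.

We have now described each nonempty set $B_y\cap K$ as $K$, as a singleton, or as the trace of a known vertex. Count the occurrences of each description, and scan the edges between $N(K)$ and $K$ once. ∎

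### 6.2. More on pentagonal edges

**Lemma 17.** Let $ww'$ be pentagonal for $x$. Let $a\in S_1(w,x)$, $b\in S_1(w',x)$, $p=\sigma(w,x)$ and $q=\sigma(w',x)$. Then $a$ and $b$ have a common neighbor in $N[p]\cap N[q]$.

*Proof.* The *level* of a vertex is its distance to $x$. Let $k$ be the level of $w$. Put $A=S_1(w,x)$, $A'=S_1(w',x)$ and $S=S_2(w,x)=S_2(w',x)$.

Since $S\subseteq N[p]\cap N[q]$, we may assume that $a,b$ have no common neighbor in $S$. Then $a\not\sim q$, $b\not\sim p$ and $p\sim q$. By Lemma 3, $a$ and $b$ are nonadjacent and have a common neighbor $z$. By (C) and our assumption, $z$ has level $k-1$.

If $z\sim q$, then $z,p$ are common neighbors of $a,q$. So $z\sim p$, and we are done. The case $z\sim p$ is symmetric. Suppose, for a contradiction, that $z$ is adjacent to neither $p$ nor $q$. We claim that
$$S_1(z,x)\cap N[q]=\emptyset.\tag{7}$$
Suppose $y$ belongs to this set. Then $y,b$ are common neighbors of $z,q$, so $y\sim b$ and $y\in S$. Now $y,a$ are common neighbors of $z,p$, so $y\sim a$. This contradicts our assumption and proves (7).

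Fix $y\in S_1(z,x)$. By (7), $y\notin S$. Thus $d(w,y)=d(w',y)=3$, $a\in S_1(w,y)$ and $b\in S_1(w',y)$. By (C), the path $y\,z\,b\,q$ is not a shortest path, so $d(y,q)=2$.

Choose $a_1\in A$ adjacent to $q$. Then $a_1\in I(a,q)$, so (C) gives $d(a_1,y)\le2$. Hence $a_1\in S_1(w,y)$.

The edge $ww'$ is also pentagonal for $y$. Indeed, by (K), a vertex of $S_1(w,y)\cap S_1(w',y)$ would lie in $N[a]\cap N[b]\subseteq I(a,b)$. It would have level at most $k-1$, and would therefore lie in $A\cap A'$.

Let $s=\sigma(w,y)$. It is adjacent to $a$, $a_1$ and $y$, so its level is at most $k-1$. We claim that $s$ has a neighbor $b_1\in A'$. If $s\sim b$, take $b_1=b$. Otherwise, Lemma 3(b) applied to $y$ gives a neighbor $b_1\in S_1(w',y)$ of $s$. By (K), $b_1\in I(s,b)$. So $b_1$ has level at most $k-1$, and $b_1\in A'$.

The vertices $s,q$ are common neighbors of $a_1,b_1$, which are nonadjacent by Lemma 3(a). Hence $s\in N[q]$. It follows that $s\in I(y,q)$, so $s$ has level at most $k-2$. Finally, $s,z$ are common neighbors of the nonadjacent vertices $a,y$, so $s\sim z$. This contradicts (7). ∎

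### 6.3. Searching near a clique

Each procedure below takes $O(m)$ time and returns only feasible vertices. It reports failure if a required choice is impossible.

**Star$(g)$** *succeeds if $N[g]$ contains a feasible vertex.*

If $g$ is feasible, return it. Otherwise choose $y$ with $g\notin B_y$. Every feasible neighbor of $g$ lies in the clique $S_1(g,y)$, which we search by Lemma 16.

**Probe$(K)$**, *for a clique $K$ meeting every $B_y$, succeeds if $N[K]$ contains a feasible vertex.*

Choose $w\in K$ lying in the most balls. If $w$ is feasible, return it. Otherwise choose $y$ with $w\notin B_y$, choose $w'\in K\cap B_y$, and call Star$(w')$.

To justify the last call, let $c\in N[K]$ be feasible. By the choice of $w$, we have $c\notin K$. We claim that $c$ has a neighbor $w''\in K\setminus B_y$. This is clear if $c\sim w$. Otherwise, any neighbor $w''\in K$ of $c$ lies in $I(w,c)$, and hence in every ball containing $w$. By the choice of $w$ it lies in no other ball, which proves the claim. Now $c,w'\in S_1(w'',y)$, so $c\in N[w']$.

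**Mate$(K,y,w)$**, *for a clique $K$ disjoint from $B_y$ and a vertex $w\in K$, succeeds if some $w'\in K$ has a feasible neighbor and $N(w)\cap N(w')\cap B_y\ne\emptyset$.* Here $w'=w$ is allowed.

Choose $g\in N(w)\cap B_y$ with the most neighbors in $K$, and call Star$(g)$.

Under the stated condition, $N(w)\cap B_y=S_1(w,y)$ is a clique, so (N) gives $g\sim w'$. Both $g$ and the feasible neighbor of $w'$ lie in the clique $S_1(w',y)$. Hence Star$(g)$ succeeds.

For $d(u,x)\ge2$, let $Q(u,x)$ be the set of vertices of $S_2(u,x)$ adjacent to all other vertices of $S_2(u,x)$. This is a clique containing $\sigma(u,x)$. It can be computed in $O(m)$ time by counting degrees within the slice. By Lemma 3(b),
$$Q(w,x)=Q(w',x)\quad\text{if }ww'\text{ is pentagonal for }x.\tag{8}$$

**Lemma 18.** Given a clique $K$ such that $N[K]$ contains a feasible vertex, one can find a feasible vertex in $O(m)$ time.

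*Proof.* Perform the following steps. Stop as soon as a feasible vertex is found, and report failure if a required object does not exist.

1. If $K$ meets every ball, call Probe$(K)$ and stop. Otherwise choose $y$ with $K\cap B_y=\emptyset$.
2. Choose $w_0\in K$ with a neighbor in $B_y$. Call Mate$(K,y,w_0)$.
3. Put $Q=Q(w_0,y)$. If $Q$ meets every ball, call Probe$(Q)$ and stop. Otherwise choose $y'$ with $Q\cap B_{y'}=\emptyset$.
4. Choose an edge $wa$ with $w\in K$ and $a\in B_y\cap B_{y'}$. Call Mate$(K,y,w)$.
5. Put $p=\sigma(w,y)$. If $p\in Q$, call Mate$(Q,y',p)$.

These steps take $O(m)$ time whether or not a feasible vertex exists.

Let $c\in N[K]$ be feasible, and suppose Step 1 does not succeed. Then $c\notin K$, so $c$ has a neighbor $w'\in K$, and $c\in S_1(w',y)$. In particular, Step 2 is possible.

If Step 2 fails, then $w_0w'$ is pentagonal for $y$. So $Q$ is defined, and by (8) it contains $q=\sigma(w',y)$, which is adjacent to $c$. Thus Step 3 either succeeds or produces $y'$. The edge $w'c$ shows that Step 4 is possible.

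If Step 4 fails, then $ww'$ is pentagonal for $y$. By (8), $p\in Q$. By Lemmas 3 and 17, $a$ and $c$ are at distance 2 and have a common neighbor $z\in N[p]\cap N[q]$. Since $a,c\in B_{y'}$, convexity gives $z\in B_{y'}$. As $p,q\notin B_{y'}$, we have $z\in N(p)\cap N(q)\cap B_{y'}$. The vertex $q$ has the feasible neighbor $c$, so Step 5 succeeds. ∎

*Proof of Proposition 15.* If $v$ is feasible, return it. Otherwise choose $x$ with $v\notin B_x$. Run the procedure of Lemma 18 on $K=S_1(v,x)$ and, if $d(v,x)\ge2$, on $Q(v,x)$.

Let $c\in B(v,2)$ be feasible. If $c\in N[K]$, the first run succeeds. Otherwise $d(v,c)=2$, and a common neighbor $u$ of $v,c$ is not in $K$. By (C), $d(u,x)=d(v,x)$, so $c\in S_1(u,x)$.

By (K), a vertex of $K\cap S_1(u,x)$ would lie in $N[c]$. There is no such vertex, so $uv$ is pentagonal for $x$. By (8), $c$ is adjacent to $\sigma(u,x)\in Q(v,x)$. Hence the second run succeeds. ∎

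## 7. Proofs of Theorems A and B

*Proof of Theorem A.* Proposition 14 gives a vertex $v$ with $f(v)\le\lambda^*+C$, for an absolute constant $C$. Put $r(y)=\rho(y)+f(v)-1$. If some $r(y)$ is negative, then $v$ is optimal.

Otherwise, the feasible vertices are exactly those with value less than $f(v)$. If there is one, Corollary 6 shows that there is one in $B(v,2)$. So Proposition 15 either finds a better vertex or shows that $v$ is optimal.

Repeat until $v$ is optimal. Since $f$ is integer-valued, there are at most $C+1$ iterations, each taking $O(m)$ time. The center problem is the case $T=V$, $\rho=0$. ∎

*Proof of Theorem B.* Let $T$ be the support of $\pi$, which we may assume is nonempty. The optimum is at most $\lambda$ if and only if the balls $B(y,\lfloor\lambda/\pi(y)\rfloor)$, for $y\in T$, have a common vertex. By Theorem A we can test this, and find such a vertex, in $O(m)$ time.

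The optimum occurs in one of the implicit sorted lists $(\pi(y)r)_{0\le r<n}$. We search these lists by the standard median-of-medians method. Maintain an interval of surviving entries in each list. In $O(n)$ time, find a weighted median $\lambda$ of the medians of the nonempty intervals, using their lengths as weights. Test $\lambda$. If the test succeeds, record the vertex found and discard all entries at least $\lambda$ from the intervals' upper halves whose medians are at least $\lambda$. If it fails, discard the lower halves of the intervals whose medians are at most $\lambda$. In both cases a half includes its median.

Each round discards at least a quarter of the surviving entries, so there are $O(\log n)$ rounds. An entry equal to the optimum can be discarded only when the optimum itself is tested. The best recorded vertex is therefore optimal. ∎

## 8. Proof of Theorem C

For $i\le1$, every $\alpha_i$-metric graph is a CB-graph [12], so Theorem A applies. For the lower bound it suffices to treat $i=2$. We adapt the reductions of [1, 8].

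In the Hitting Set problem we are given two lists $\mathcal A,\mathcal B$ of $N$ subsets of a universe $U$. We must decide whether some set of $\mathcal A$ meets every set of $\mathcal B$. The conjecture [1] states that there is no $\varepsilon>0$ such that, for every constant $\gamma$, instances with $|U|\le\gamma\log N$ can be solved in $O(N^{2-\varepsilon})$ time.

Delete all elements that occur in no set of $\mathcal A$, and delete the empty sets of $\mathcal A$. If $\mathcal A$ or a set of $\mathcal B$ is now empty, the answer is no. Otherwise build a graph $G_0$ on $\mathcal A\cup\mathcal B\cup U\cup\{y\}$ as follows. Make $U$ a clique, join each set to its elements, and join $y$ to all of $\mathcal A$. Obtain $G$ by attaching a pendant vertex $z$ to $y$. This graph has $O(N\log N)$ edges.

Only $z$, $y$ and the vertices of $\mathcal A$ are within distance 2 of $z$. The first two are at distance at least 3 from $\mathcal B$. A vertex $a\in\mathcal A$ is within distance 2 of every vertex outside $\mathcal B$, and it is within distance 2 of $b\in\mathcal B$ exactly when $a\cap b\ne\emptyset$. Hence $G$ has radius at most 2 exactly when the answer is yes.

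It remains to show that $G$ is $\alpha_2$-metric. Let $v\in I(u,w)$ and $w\in I(v,x)$ be adjacent. We need
$$d(u,x)\ge d(u,v)+d(w,x)-1.$$
This follows from the triangle inequality if $d(u,v)\le1$ or $d(w,x)\le1$. So in any counterexample both distances are at least 2, and in particular $v,w\ne z$. Also $u\ne x$. If $u$ or $x$ equals $z$, replacing it by $y$ lowers both sides by 1. We may therefore assume that the counterexample lies in $G_0$.

The graph $G_0$ has diameter at most 3, so $d(u,v)=d(w,x)=2$ and $d(u,w)=d(v,x)=3$. Vertices of $U$ have eccentricity at most 2 in $G_0$, so $v,w\notin U$. By symmetry we may take $v\in\mathcal A$ and $w=y$. Then $d(v,x)=3$ forces $x\in\mathcal B$, and so $d(w,x)=3$. This is a contradiction. ∎
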